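\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Sph}{\mathcal{S}^{n-1}}
\newcommand{\CIS}{\mathit{CIS}}
\allowdisplaybreaks

\title{Finite-Sample Coverage Under Any Number of Narrative Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In Gaussian structural vector autoregressions with narrative restrictions, the robust Bayesian credible region is known to cover an impulse response asymptotically. The known result needs a fixed number of restrictions, a Bernstein--von Mises property, and a convex conditional identified set with smooth bounds. We show that: 1) a region that discards part of this set has at least nominal coverage at every sample size, with none of these assumptions; 2) under a margin condition the robust region has limiting coverage one, and a trimmed subinterval of it is still valid; and 3) when the restrictions concern only the shock of interest, the standard single-prior posterior gives valid tests of no effect and valid confidence sets for relative impulse responses, even with a single restriction. The last result holds in finite samples without lags and asymptotically with lags. The proofs rest on a sharp inequality for the mass that a random hyperplane cuts from a distribution on the sphere.
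\end{abstract}

\textbf{JEL classification:} C11, C12, C32

\textbf{Keywords:} Frequentist coverage, Haar prior, narrative restrictions, probability matching

\newpage

\section{Introduction}

Narrative restrictions (NR) bring historical knowledge into a structural vector autoregression (SVAR). They state, for instance, that a monetary policy shock was positive in a given month, or that it was the largest in the sample (Antol\'in-D\'iaz and Rubio-Ram\'irez 2018; Ludvigson, Ma and Ng 2021). Given the reduced-form parameters and the data, they confine an impulse response to a set over which the likelihood is flat. Giacomini, Kitagawa and Read (2021) (GKR) call this the conditional identified set.

The main theorem of GKR, their Theorem~6.4, shows that the robust credible region of Giacomini and Kitagawa (2021) covers this set, and hence the true response, with asymptotic probability at least the nominal level. It has three assumptions. The NR involve a fixed number of observations, a conditional Bernstein--von Mises property holds, and the set is an interval whose endpoints have nonzero derivatives. The first assumption excludes the shock-rank restriction in GKR's own application, and it is retained in their revised paper (Giacomini, Kitagawa and Read 2023). GKR also leave open whether standard, single-prior, Bayesian inference can have frequentist coverage under a few NR. In ordinary set-identified models it does not (Moon and Schorfheide 2012), and the usual uniform prior is informative even in the limit (Baumeister and Hamilton 2015).

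Our starting point is that the conditional identified set is random, and the true value is seldom near its edge. A confidence region therefore need not cover the whole set. We make this precise with a geometric inequality. Draw a point from any continuous distribution on the sphere, and pass a uniformly random great subsphere through it. Then, for $\tau<1/2$, the mass on a given side is at most $\tau$ with probability at most $\tau$. This has three consequences.

First, we construct a region with at least nominal coverage at every sample size and every parameter value (Theorem~\ref{thm:finite}). It needs none of GKR's three assumptions. It allows any number of NR, historical-decomposition restrictions, binding sign restrictions and unstable dynamics. In GKR's setting it asymptotically reaches no further than their region. It stops strictly short of their region at endpoints that are set by shock-sign restrictions on the shock of interest (Proposition~\ref{prop:shorter}).

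Second, we replace GKR's assumptions by posterior concentration and a margin condition. These allow shock-rank restrictions and $o(\sqrt T)$ shock-sign restrictions. The robust region then covers the true response with probability tending to one, whatever its credibility level. One extra step in GKR's algorithm gives a subinterval that is still asymptotically valid (Theorem~\ref{thm:robust}).

Third, we address GKR's question about standard Bayesian inference. Equal-tailed credible intervals are not valid in general. But if the NR concern only the shock of interest and the uniform prior is not truncated, the posterior probability of a sign is a valid $p$-value for the hypothesis of no effect. Inverting this test gives confidence sets for relative impulse responses and for ratios of structural coefficients. Without lags this holds in finite samples, with unknown reduced-form parameters and any number of NR (Theorem~\ref{thm:static}). With lags it holds asymptotically at every horizon (Theorem~\ref{thm:dynamic}).

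The gains have a price. Our regions cover the true response and not the whole conditional identified set. Their coverage also averages over the observations that enter the NR, whereas GKR's holds conditionally on them.

Among related papers, Giacomini, Kitagawa and Read (2022) report that the robust region overcovers in simulations, which Theorem~\ref{thm:robust} explains. Plagborg-M{\o}ller (2022) treats shock signs as a proxy and proposes permutation inference, which does not concern the posterior. We borrow several ideas. Posteriors under right Haar priors give exact coverage to equivariant sets (Stein 1965; Hora and Buehler 1966). A set defined by one impulse response is not equivariant, which is why the inequality is needed. Its one-dimensional case is a continuous form of counting arguments for $(\leq k)$-sets (Peck 1985; Alon and Gy\H{o}ri 1986); see Streltsova and Wagner (2025) for the related problem of levels in arrangements of hemispheres. We remove nuisance parameters as in Berger and Boos (1994), with the mixture confidence set of Robbins (1970). Gafarov, Meier and Montiel Olea (2025) study projection of a reduced-form confidence set in set-identified SVARs.

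\bigskip
\noindent\textbf{Outline.} Section~\ref{sec:bivariate} gives a bivariate example and Section~\ref{sec:framework} the general model. Section~\ref{sec:halfspace} states the geometric inequality. Section~\ref{sec:coverage} constructs the new regions and compares them with the robust region. Section~\ref{sec:standard} treats the standard posterior and Section~\ref{sec:conclusion} concludes. Proofs and primitive conditions are in the appendices.

\bigskip
\noindent\textbf{Generic notation:} $\|\cdot\|$ is the Euclidean or spectral norm and $\|\cdot\|_F$ the Frobenius norm. The first coordinate vector is $e_1$. The uniform probability on the unit sphere $\Sph$ is $\sigma$. A Haar matrix is uniformly distributed on the orthogonal group $\mathcal O(n)$. We write $a_+=\max\{a,0\}$.

\section{Bivariate example}
\label{sec:bivariate}

Let $y_t=Q\varepsilon_t$ with $\varepsilon_t\overset{iid}{\sim}N(0,I_2)$, so the reduced form is known. The first column of $Q\in\mathcal O(2)$ is $q=(\cos\theta,\sin\theta)'$. The researcher learns the sign of $\varepsilon_{1t}=q'y_t$ at $K\geq1$ given dates. The lines orthogonal to these $K$ observations cut the circle into arcs, and the signs reveal the arc $I$ that contains the true angle $\theta_0$. The robust credible region is the image of all of $I$. Under a uniform prior the posterior is uniform on $I$.

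\subsection{The position of the true value}

The law of the data is rotation invariant and does not involve $\theta_0$. The relative position of $\theta_0$ within $I$ therefore has the same law for every $\theta_0$. We may compute this law as if $\theta_0$ were uniform on the circle, and it is then uniform on $[0,1]$. Hence the central fraction $\alpha$ of $I$ covers $\theta_0$ with probability exactly $\alpha$, even if $K=1$. The whole arc covers it with probability one.

\subsection{Two failures of the standard posterior}
\label{subsec:failures}

It does not follow that standard credible intervals are valid. Take the impact response $\eta=\cos\theta$ and $\theta_0=0$. The posterior puts probability one on $\eta<\eta_0=1$, so an equal-tailed interval has coverage zero.

Truncating the prior also destroys validity. Let $K=1$ and restrict the prior to $\theta\in[0,\pi]$, as a traditional sign restriction or a sign normalization would. Let $\theta_0>0$ be small and take $\eta=\sin(\theta-\theta_0)$, which is linear in $q$ and zero at the truth. The part of $I\cap[0,\pi]$ on which $\eta\leq0$ has length at most $\theta_0$. The part on which $\eta>0$ has length $\min\{b,\pi-\theta_0\}$, where $b$ is uniform on $(0,\pi)$. As $\theta_0\downarrow0$, the posterior probability of $\eta\leq0$ tends to zero in probability.

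The results of Section~\ref{sec:standard} must therefore be limited in both respects. The regions of Section~\ref{sec:coverage} have neither limitation.

\section{General framework}
\label{sec:framework}

\subsection{SVAR($p$)}

For $n\geq2$, let
\begin{equation}\label{eq:model}
 y_t=Bx_t+\Sigma_{tr}Q\varepsilon_t,\qquad \varepsilon_t\overset{iid}{\sim}N(0,I_n),\qquad t=1,\ldots,T.
\end{equation}
The $k$-vector $x_t$ contains $p$ lags of $y_t$ and any nonrandom regressors, and the initial conditions are fixed. The matrix $\Sigma_{tr}$ is the lower Cholesky factor of a positive definite $\Sigma$, and $Q\in\mathcal O(n)$. The density $f(Y|\phi)$ of the data depends only on $\phi=(B,\Sigma)$. A subscript $0$ marks true values.

The shock of interest is the first, and $q=Qe_1$. The parameter of interest is
\[
 \eta(\phi,q)=c(\phi)'q,
\]
where $c$ is continuously differentiable. This includes the response of any variable at any horizon, the coefficients of the first structural equation, and linear combinations of these. The gradient of $\eta$ along the sphere is
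\[
 v(\phi,q)=c(\phi)-\eta(\phi,q)\,q .
\]
It is orthogonal to $q$. For an impulse response, $v_0=v(\phi_0,q_0)$ is nonzero exactly when the same variable responds, at the same horizon, to at least one other shock.

\subsection{Narrative restrictions}

Let $\xi=(\varepsilon_{11},\ldots,\varepsilon_{1T})'$ be the path of the first shock. Let $Z(\phi)$ be the $T\times n$ matrix with rows $z_t(\phi)'$, where $z_t(\phi)=\Sigma_{tr}^{-1}(y_t-Bx_t)$. The path implied by $(\phi,Q)$ is $Z(\phi)q$. We maintain the following assumption throughout.

\begin{assumption}\label{ass:narrative}
(Narrative information) There is a countable Borel partition of $\mathbb R^T$, fixed in advance, and the researcher learns the cell $\cE$ that contains $\xi$. Any \emph{other restrictions} imposed on $(\phi,Q)$ hold at $(\phi_0,Q_0)$ with probability one.
\end{assumption}

The signs of the shock at $K$ given dates define $2^K$ cells. The date of its largest realization defines $T$ cells. A list of all dates at which it exceeded a threshold also defines a partition. The other restrictions may be chosen in any way. They can involve the remaining shocks, historical decompositions, signs of impulse responses or a sign normalization. Narrative information that does not come from a known partition can always be counted among them.

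Define
\[
 \cA(\phi)=\{q\in\Sph: Z(\phi)q\in\cE\},
\]
and let $\mu_\phi$ be the uniform probability on $\cA(\phi)$, with $\mu_\phi=0$ if $\sigma(\cA(\phi))=0$. Let $\cQ(\phi)$ contain the matrices $Q$ that have $q\in\cA(\phi)$ and satisfy the other restrictions. The conditional identified set is $\CIS(\phi)=\{\eta(\phi,q):Q\in\cQ(\phi)\}$.\footnote{All restrictions are Borel, and probabilities are completed so that projections are measurable.}

\subsection{Standard and robust posteriors}

Let $\pi_{\phi|Y}$ be the reduced-form posterior. The \emph{standard posterior} combines it with a Haar prior for $Q$ and the information $\xi\in\cE$:
\begin{equation}\label{eq:posterior}
 \Pi(d\phi,dq)\propto 1\{q\in\cA(\phi)\}\,\sigma(dq)\,\pi_{\phi|Y}(d\phi).
\end{equation}
The other restrictions, including any sign normalization, do not enter $\Pi$. The probability of $\xi\in\cE$ is free of parameters, so the conditional and unconditional likelihoods discussed by GKR both give \eqref{eq:posterior}.

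Let $\bar\pi$ be $\pi_{\phi|Y}$ conditioned on $\cQ(\phi)\neq\emptyset$. The \emph{robust credible region} $\widehat C^*_\alpha$, for $\alpha\in(0,1)$, is a shortest interval $C$ with $\bar\pi\{\phi:\CIS(\phi)\subset C\}\geq\alpha$.

\section{Posterior probabilities of half-spaces}
\label{sec:halfspace}

When $n\geq3$ the set $\cA(\phi)$ is no longer an arc, and its points have no natural order. The following inequality takes the place of the uniform position found in Section~\ref{sec:bivariate}.

\begin{theorem}\label{thm:sphere}
Let $n\geq2$ and let $\mu$ be a probability on $\Sph$ that is absolutely continuous with respect to $\sigma$. Draw $q$ from $\mu$, and then draw $v$ uniformly from the unit vectors orthogonal to $q$. For every $\tau\in(0,1/2)$,
\begin{equation}\label{eq:sphere}
 P\big(\mu\{\tilde q: v'\tilde q\leq0\}\leq\tau\big)\leq\tau .
\end{equation}
Equality holds if $n=2$ and $\mu$ is carried by a half-circle. In every dimension the left side tends to $\tau$ as the diameter of the support of $\mu$ tends to zero.
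\end{theorem}
\begin{proof}See Appendix~\ref{app:proofs}.\end{proof}

The support of $\mu$ need not be convex or connected. The range of $\tau$ cannot be extended to $1/2$, because for $\mu=\sigma$ every half-space has mass $1/2$.

We apply the inequality to the hyperplane through $q$ that is orthogonal to the gradient of $\eta$. Define
\begin{equation}\label{eq:pvalues}
 p^-(\phi,q)=\mu_\phi\{\tilde q:v(\phi,q)'\tilde q\leq0\},\qquad
 p^+(\phi,q)=\mu_\phi\{\tilde q:v(\phi,q)'\tilde q\geq0\}.
\end{equation}
If $\eta(\phi,q)=0$, these are the posterior probabilities of $\eta\leq0$ and $\eta\geq0$ given $\phi$.

\begin{proposition}\label{prop:pivot}
For every $T$, every $(\phi_0,Q_0)$, every cell $\cE$ of positive probability and every $\tau\in(0,1/2)$,
\[
 P\big(p^-(\phi_0,q_0)\leq\tau\mid\xi\in\cE\big)\leq\tau,\qquad
 P\big(p^+(\phi_0,q_0)\leq\tau\mid\xi\in\cE\big)\leq\tau .
\]
\end{proposition}
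\begin{proof}See Appendix~\ref{app:proofs}.\end{proof}

The critical value does not depend on the number of variables or on the number or form of the NR.

\section{Frequentist coverage under any number of NR}
\label{sec:coverage}

Proposition~\ref{prop:pivot} allows us to discard the values of $q$ that leave little mass on one side. Define the \emph{trimmed set}
\[
 \CIS_\tau(\phi)=\big\{\eta(\phi,q):Q\in\cQ(\phi),\ \min\{p^-(\phi,q),p^+(\phi,q)\}>\tau\big\}.
\]
To approximate it, add one step to GKR's Algorithm~1. At each $\phi$, store uniform draws from $\cA(\phi)$. For each admissible $Q$, compute the shares of these draws on the two sides of the hyperplane in \eqref{eq:pvalues}, and keep $Q$ only if both exceed $\tau$. Our results concern the exact sets.

\subsection{Coverage at every sample size}

Fix a proper prior $\pi^*$ for $\phi$, let $\bar f(Y)=\int f(Y|\phi)\,\pi^*(d\phi)$, and put
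\[
 \Phi_\beta=\{\phi:f(Y|\phi)\geq\beta\bar f(Y)\}.
\]

\begin{theorem}\label{thm:finite}
Let $\tau,\beta>0$ satisfy $2\tau+\beta=1-\alpha$, and define
\[
 \widehat C_\alpha=\bigcup_{\phi\in\Phi_\beta}\CIS_\tau(\phi).
\]
Under Assumption~\ref{ass:narrative} alone, for every $T$ and every $(\phi_0,Q_0)$,
\[
 P(\eta_0\in\widehat C_\alpha)\geq\alpha .
\]
\end{theorem}
\begin{proof}See Appendix~\ref{app:proofs}.\end{proof}

Without trimming this would be ordinary projection, which is valid but does not shrink below $\CIS(\phi_0)$. The content of the theorem is that almost all of the error probability can be spent on trimming. In a stable VAR, $\Phi_\beta$ shrinks to $\phi_0$ even with $\beta=1/T$ (Appendix~\ref{app:primitive}).

\subsection{Comparison with the robust credible region}

When $\phi$ has many components, $\Phi_\beta$ can be large in samples of realistic size. We therefore give a second region, which lies inside $\widehat C^*_\alpha$ in every sample. Set $\tau=(1-\alpha)/2$ and let $l_\tau(\phi)$ and $u_\tau(\phi)$ be the infimum and supremum of $\CIS_\tau(\phi)$, with $\inf\emptyset=\infty$ and $\sup\emptyset=-\infty$. Let $\hat l$ be the $\tau$-quantile of $l_\tau$ under $\bar\pi$, and let $\hat u$ be the $(1-\tau)$-quantile of $u_\tau$. Define
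\[
 \widehat C^{\,trim}_\alpha=\widehat C^*_\alpha\cap[\hat l,\hat u].
\]

We measure the distance from $\phi_0$ by
\[
 \rho(\phi)=\max\big\{\|\Sigma_{tr}^{-1}\Sigma_{0,tr}-I_n\|,\ \|\Sigma_{tr}^{-1}(B-B_0)\|\big\}.
\]

\begin{assumption}\label{ass:concentration}
(Posterior concentration) $\int(\sqrt T\rho(\phi))^n\,\pi_{\phi|Y}(d\phi)=O_p(1)$.
\end{assumption}

This holds in a stable VAR under the Jeffreys prior used by GKR. It does not ask the posterior to match any sampling distribution. The next assumption says that the slack in the restrictions at the truth is large relative to the estimation error in $\phi$.

\begin{assumption}\label{ass:margin}
(Margin) (i) Each cell of positive probability is, apart from the assignment of its boundary points, a cone $\{\xi:\lambda_j'\xi\geq0,\ j=1,\ldots,s\}$. The number $s$ and the nonzero vectors $\lambda_j$ may depend on $T$ and on the cell. With
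\[
 R_j=\sum_{t=1}^T|\lambda_{jt}|\big(\|\varepsilon_t\|+\|x_t\|\big),\qquad
 \delta_T=\min_{j\leq s}\frac{\lambda_j'\xi}{R_j},
\]
and $\delta_T=1$ if $s=0$, we have $\sqrt T\delta_T\to\infty$ in probability.

(ii) The other restrictions hold whenever $\rho(\phi)\leq\Delta_T$ and $\|Q-Q_0\|\leq\Delta_T$, for random variables $\Delta_T$ with $\sqrt T\Delta_T\to\infty$ in probability.
\end{assumption}

Appendix~\ref{app:primitive} verifies part (i) in a stable VAR for $o(\sqrt T)$ shock-sign restrictions, for the shock-rank restriction, and for both together. Part (ii) holds for any fixed finite collection of continuous inequalities that are almost surely strict at the truth. It excludes a traditional sign restriction that binds at the truth, a case that Theorem~\ref{thm:finite} does cover.

\begin{theorem}\label{thm:robust}
Suppose that Assumptions~\ref{ass:concentration} and \ref{ass:margin} hold and $v_0\neq0$. For every $\alpha\in(0,1)$,
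\[
 \lim_{T\to\infty}P(\eta_0\in\widehat C^*_\alpha)=1
 \qquad\text{and}\qquad
 \liminf_{T\to\infty}P(\eta_0\in\widehat C^{\,trim}_\alpha)\geq\alpha .
\]
\end{theorem}
\begin{proof}See Appendix~\ref{app:proofs}.\end{proof}

The last result of this section shows that the gain from trimming persists in GKR's setting. We state it for the upper bound $u(\phi)=\sup\CIS(\phi)$. Replacing $c$ by $-c$ gives the statement for the lower bound.

\begin{proposition}\label{prop:shorter}
Suppose that the restrictions involve finitely many fixed dates and do not change with $T$, that the cells are cones as in Assumption~\ref{ass:margin}(i), and that $u$ is almost surely continuous at $\phi_0$. Suppose also that Assumption~\ref{ass:concentration} holds, that $\beta\to0$, and that $\sup_{\phi\in\Phi_\beta}\rho(\phi)\to0$ in probability.

(i) For every $\epsilon>0$, with probability tending to one, $\sup\widehat C_\alpha\leq u(\phi_0)+\epsilon$ and $\sup\widehat C^*_\alpha\geq u(\phi_0)-\epsilon$.

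(ii) Let $\Omega$ be the event that the upper bound is set by $\cE$, in the sense that
\[
 u(\phi_0)=\sup_{q\in\cA(\phi_0)}c(\phi_0)'q<\|c(\phi_0)\| .
\]
There is a random variable $\gamma>0$, not depending on $T$, such that
\[
 P\Big(\Omega\cap\big\{\sup(\widehat C_\alpha\cup\widehat C^{\,trim}_\alpha)>u(\phi_0)-\gamma\big\}\Big)\to0 .
\]
\end{proposition}
\begin{proof}See Appendix~\ref{app:proofs}.\end{proof}

For example, suppose that the only restrictions are $K$ shock signs, and let $\vartheta$ be the angle between $c(\phi_0)\neq0$ and $q_0$. Each sign rules out the direction of $c(\phi_0)$ with probability $\vartheta/\pi$, so $P(\Omega)=1-(1-\vartheta/\pi)^K$.

\section{Frequentist coverage of standard Bayesian inference}
\label{sec:standard}

We now consider the posterior $\Pi$ in \eqref{eq:posterior} itself, with $\phi$ integrated out and with no trimming or projection.

\subsection{Models without lags}

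\begin{theorem}\label{thm:static}
Suppose that $X=(x_1,\ldots,x_T)'$ is nonrandom with rank $k\geq0$, that $T\geq n+k$, and that the prior density of $(B,\Sigma)$ is proportional to $(\det\Sigma)^{-(n+1)/2}$. For a fixed $a\neq0$, let $\eta$ be either the combination of impact responses $a'\Sigma_{tr}q$ or the combination of structural coefficients $q'\Sigma_{tr}^{-1}a$. If $\eta_0=0$, then for every cell $\cE$ of positive probability and every $\tau\in(0,1/2)$,
\[
 P\big(\Pi(\eta\leq0)\leq\tau\mid\xi\in\cE\big)\leq\tau,\qquad
 P\big(\Pi(\eta\geq0)\leq\tau\mid\xi\in\cE\big)\leq\tau .
\]
\end{theorem}
\begin{proof}See Appendix~\ref{app:proofs}.\end{proof}

The cell is arbitrary. It may record one sign, all $T$ signs, ranks or magnitudes.

The theorem gives confidence sets for ratios by the method of Fieller (1954). Let $\eta^{(1)}$ and $\eta^{(2)}$ be the impact responses of two different variables, or two different structural coefficients, and suppose that $\eta^{(1)}_0\neq0$. The combination $\eta^{(2)}-r_0\eta^{(1)}$ vanishes at the truth when $r_0=\eta_0^{(2)}/\eta_0^{(1)}$. Hence
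\begin{equation}\label{eq:fieller}
 \Big\{r:\ \Pi(\eta^{(2)}\leq r\eta^{(1)})>\tfrac{1-\alpha}{2}\ \text{ and }\ \Pi(\eta^{(2)}\geq r\eta^{(1)})>\tfrac{1-\alpha}{2}\Big\}
\end{equation}
covers $r_0$ with probability at least $\alpha$. If $\Pi(\eta^{(1)}>0)=1$, this is the usual equal-tailed credible interval for the ratio, up to its endpoints.

\subsection{Models with lags}

\begin{theorem}\label{thm:dynamic}
In model \eqref{eq:model}, suppose that Assumptions~\ref{ass:concentration} and \ref{ass:margin}(i) hold and $v_0\neq0$. For every $\tau\in(0,1/2)$,
\begin{align*}
 \limsup_{T\to\infty}P\big(\Pi(\eta\leq\eta_0)\leq\tau\big)&\leq\tau\qquad\text{if }\eta_0\geq0,\\
 \limsup_{T\to\infty}P\big(\Pi(\eta\geq\eta_0)\leq\tau\big)&\leq\tau\qquad\text{if }\eta_0\leq0.
\end{align*}
\end{theorem}
\begin{proof}See Appendix~\ref{app:proofs}.\end{proof}

When $\eta_0=0$ both bounds apply. The set \eqref{eq:fieller} is therefore asymptotically valid for a relative impulse response at any horizon, provided that the vector $c(\phi_0)$ belonging to $\eta^{(2)}-r_0\eta^{(1)}$ is nonzero.

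When $\eta_0\neq0$ one bound applies. It says that an equal-tailed interval lies wholly beyond $\eta_0$, on the side away from zero, with limiting probability at most $(1-\alpha)/2$. Standard credible intervals thus do not overstate an effect more often than their level allows. The first example of Section~\ref{subsec:failures} shows that they can understate it.

\section{Conclusion}
\label{sec:conclusion}

Under NR, a confidence region for an impulse response does not have to contain the conditional identified set. Trimming that set by posterior half-space probabilities gives coverage at every sample size, for any number of restrictions and without convexity or smoothness. The same inequality shows that standard Bayesian inference about zero effects and ratios is valid when the NR concern the shock of interest.

Some questions remain. Restrictions on other shocks and on historical decompositions narrow our regions, but they do not enter the half-space probabilities, and we prove nothing about a standard posterior that includes them. Our results for the standard posterior concern tests at the true value. They do not bound the probability of inferring the wrong sign for a nonzero response, which the regions of Section~\ref{sec:coverage} do control. Finally, the proofs use the spherical symmetry of the shocks and do not cover general non-Gaussian distributions.

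\appendix

\section{Omitted proofs}
\label{app:proofs}

\begin{lemma}\label{lem:circle}
Let $\nu$ be an absolutely continuous probability on $\mathbb R/2\pi\mathbb Z$, and let $F(\psi)=\nu([\psi-\pi,\psi])$. Then $\nu\{F\leq\tau\}\leq\tau$ for $\tau\in(0,1/2)$, with equality if $\nu$ is carried by a half-circle.
\end{lemma}

\begin{proof}
Let $g$ be the density of $\nu$. The function $F$ is absolutely continuous, with
\[
 F'(\psi)=g(\psi)-g(\psi-\pi)\ \text{ a.e.},\qquad F(\psi)+F(\psi+\pi)=1 .
\]
Put $A=\{F\leq\tau\}$ and $A^*=\{F\geq1-\tau\}=A+\pi$. These sets are disjoint because $\tau<1/2$.

We may assume that $A$ is nonempty and, after a rotation, that $\pi\in A$. Let $I=[0,\pi]$. Then $\nu(I)=F(\pi)\leq\tau$ and $F(0)=1-\nu(I)\geq1-\tau$. The function $\max\{F,1-\tau\}$ is absolutely continuous with derivative $F'1_{A^*}$ almost everywhere. Hence
\[
 \int_{I\cap A^*}F'=(1-\tau)-F(0)=\nu(I)-\tau .
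\]
Shifting the part of $A$ outside $I$ by $\pi$ gives
\begin{align*}
 \nu(A)&=\nu(I\cap A)+\int_{I\cap A^*}g(\psi-\pi)\,d\psi\\
 &=\nu(I\cap A)+\nu(I\cap A^*)-\int_{I\cap A^*}F'
 \ \leq\ \nu(I)-(\nu(I)-\tau)=\tau .
\end{align*}
If $\nu$ is carried by a half-circle, then $F$ restricted to that half-circle is the continuous distribution function of $\nu$. In that case $F$ is uniformly distributed under $\nu$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:sphere}.}
We generate $v$ from a random plane. Let $(a_1,a_2)$ be the first two columns of a Haar matrix that is independent of $q$. For $\tilde q\in\Sph$ write
\[
 (a_1'\tilde q,\ a_2'\tilde q)=r(\tilde q)\big(\cos\psi(\tilde q),\ \sin\psi(\tilde q)\big),
\]
where $r(\tilde q)>0$ outside a $\sigma$-null set. Put $v=-a_1\sin\psi(q)+a_2\cos\psi(q)$. This is a unit vector orthogonal to $q$. If $O\in\mathcal O(n)$ fixes $q$, replacing $(a_1,a_2)$ by $(Oa_1,Oa_2)$ leaves $\psi(q)$ unchanged and replaces $v$ by $Ov$. So, given $q$, the vector $v$ has the uniform law required in the theorem.

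Now condition on $(a_1,a_2)$ and let $\nu$ be the law of $\psi(q)$. It is absolutely continuous, because $\psi$ is uniform under $\sigma$. Since $v'\tilde q=r(\tilde q)\sin(\psi(\tilde q)-\psi(q))$,
\[
 \mu\{\tilde q:v'\tilde q\leq0\}=\nu([\psi(q)-\pi,\psi(q)]).
\]
Lemma~\ref{lem:circle} gives \eqref{eq:sphere} conditionally on $(a_1,a_2)$, and hence unconditionally. It also gives the equality for $n=2$.

Finally, suppose that the support of $\mu$ lies within distance $\epsilon$ of $\bar q\in\Sph$. Whenever $r(\bar q)>\epsilon$, the law $\nu$ is carried by a half-circle and the conditional probability equals $\tau$. The probability of $r(\bar q)>\epsilon$ does not depend on $\bar q$ and tends to one as $\epsilon\to0$. \qed

\bigskip
\noindent\textbf{Proof of Proposition~\ref{prop:pivot}.}
Let $E$ be the $T\times n$ matrix with rows $\varepsilon_t'$, so that $Z(\phi_0)=EQ_0'$ and $\xi=Ee_1$. Let $O$ be a Haar matrix independent of $E$, and put $M=EO'$ and $q^*=Oe_1$. Then $M$ is standard normal and independent of $O$, and $\xi=Mq^*$. Given $M$ and $\xi\in\cE$, the vector $q^*$ is therefore uniform on $\{\tilde q:M\tilde q\in\cE\}$, and this set almost surely has positive measure. Call this uniform law $\mu$. It is the image of $\mu_{\phi_0}$ under $OQ_0'$.

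If $v_0=0$, then $p^-(\phi_0,q_0)=p^+(\phi_0,q_0)=1$ almost surely. Otherwise put $v^*=OQ_0'v_0/\|v_0\|$. The nonrandom vector $Q_0'v_0$ is orthogonal to $e_1$. So, given $(M,q^*)$, the vector $v^*$ is uniform on the unit vectors orthogonal to $q^*$. Moreover $p^-(\phi_0,q_0)=\mu\{\tilde q:v^{*\prime}\tilde q\leq0\}$. Apply Theorem~\ref{thm:sphere} conditionally on $M$ and $\xi\in\cE$, and average over $M$. For $p^+$, replace $v^*$ by $-v^*$. \qed

\bigskip
\noindent\textbf{Proof of Theorem~\ref{thm:finite}.}
The ratio $\bar f(Y)/f(Y|\phi_0)$ has expectation one, so $P(\phi_0\notin\Phi_\beta)\leq\beta$ by Markov's inequality. Averaging Proposition~\ref{prop:pivot} over the cells shows that $\min\{p^-(\phi_0,q_0),p^+(\phi_0,q_0)\}\leq\tau$ with probability at most $2\tau$. By Assumption~\ref{ass:narrative}, $Q_0\in\cQ(\phi_0)$ almost surely. Outside these events, $\eta_0\in\CIS_\tau(\phi_0)\subset\widehat C_\alpha$. \qed

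\bigskip
The asymptotic results use the following lemma, whose constants do not depend on the number of restrictions.

\begin{lemma}\label{lem:perturb}
Let $\cE$ be a cone as in Assumption~\ref{ass:margin}(i), with $\delta=\delta_T>0$. Let $v\neq0$ be orthogonal to $q_0$. For any $\phi$ and any $\tilde v\in\mathbb R^n$, put
\[
 \kappa=\frac4\delta\max\Big\{\rho(\phi),\frac{\|\tilde v-v\|}{\|v\|}\Big\}.
\]
Then
\begin{align}
 \sigma(\cA(\phi))&\leq(1+\rho(\phi)/\delta)^n\,\sigma(\cA(\phi_0)),\label{eq:upper}\\
 \sigma\{q\in\cA(\phi):\tilde v'q\leq0\}&\geq(1-\kappa)_+^n\,\sigma\{q\in\cA(\phi_0):v'q\leq0\}.\label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
Put $w_j=Z(\phi_0)'\lambda_j$ and $\tilde w_j=Z(\phi)'\lambda_j$. We have $\|z_t(\phi_0)\|=\|\varepsilon_t\|$ and
\[
 z_t(\phi)-z_t(\phi_0)=(\Sigma_{tr}^{-1}\Sigma_{0,tr}-I_n)z_t(\phi_0)-\Sigma_{tr}^{-1}(B-B_0)x_t .
\]
It follows that
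\begin{equation}\label{eq:w}
 \|w_j\|\leq R_j,\qquad w_j'q_0\geq\delta R_j,\qquad\|\tilde w_j-w_j\|\leq\rho(\phi)R_j .
\end{equation}
In particular $\delta\leq1$. The $\sigma$-measure of a cone is the fraction of the unit ball that it occupies. The assignment of boundary points does not matter: \eqref{eq:upper} is proved for the closed cone, the $w_j$ are nonzero, and the $\tilde w_j$ are nonzero when $\kappa<1$.

For \eqref{eq:upper}, put $b=\rho(\phi)/\delta$. Suppose that $\|m\|\leq1$ and $\tilde w_j'm\geq0$ for all $j$. Then $w_j'(m+bq_0)\geq0$ by \eqref{eq:w}. So the map $m\mapsto(m+bq_0)/(1+b)$ sends the part of the unit ball in the perturbed cone into the part in the original cone. It multiplies volumes by $(1+b)^{-n}$.

For \eqref{eq:lower}, assume $\kappa<1$. Add the index $j=0$ with $w_0=-v$, $\tilde w_0=-\tilde v$ and $R_0=\|v\|$. Let
\[
 m_0=\frac12\Big(q_0-\frac{\delta\,v}{2\|v\|}\Big).
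\]
Then $\|m_0\|\leq1$, and for all $j\geq0$ we have $w_j'm_0\geq\delta R_j/4$ and $\|\tilde w_j-w_j\|\leq\kappa\delta R_j/4$. Suppose that $\|m\|\leq1$ and $w_j'm\geq0$ for all $j\geq0$. The point $\tilde m=(1-\kappa)m+\kappa m_0$ is in the unit ball and has $w_j'\tilde m\geq\kappa\delta R_j/4$. Hence $\tilde w_j'\tilde m\geq0$ for all $j\geq0$. The map $m\mapsto\tilde m$ multiplies volumes by $(1-\kappa)^n$.
\end{proof}

Since $c$ is continuously differentiable, there are constants $L,\rho_0>0$ such that
\begin{equation}\label{eq:lipschitz}
 \|c(\phi)-c(\phi_0)\|\leq L\rho(\phi)\qquad\text{whenever }\rho(\phi)\leq\rho_0 .
\end{equation}

\noindent\textbf{Proof of Theorem~\ref{thm:robust}.}
Let $d_T=\min\{\delta_T,\Delta_T\}$ and $\omega=(d_T/\sqrt T)^{1/2}$. Then $\omega\leq T^{-1/4}$, and $\sqrt T\omega\to\infty$ and $\omega/d_T\to0$ in probability. Put
\[
 \cU=\{\phi:\rho(\phi)\leq b\,\omega\},\qquad b=\min\{1,\|v_0\|/(2L)\}.
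\]
By Assumption~\ref{ass:concentration} and Markov's inequality, $\pi_{\phi|Y}(\cU)\to1$ in probability.

Obtain $Q_+$ and $Q_-$ from $Q_0$ by rotating its columns through the angles $\omega$ and $-\omega$ in the plane spanned by $q_0$ and $v_0$. Then $\|Q_\pm-Q_0\|\leq\omega$, and the first columns are $q_\pm=q_0\cos\omega\pm(v_0/\|v_0\|)\sin\omega$. For large $T$ and all $\phi\in\cU$, \eqref{eq:lipschitz} gives
\[
 \big|\eta(\phi,q_\pm)-\eta_0\cos\omega\mp\|v_0\|\sin\omega\big|\leq\|v_0\|\,\omega/2 .
\]
Therefore
\begin{equation}\label{eq:straddle}
 \eta(\phi,q_-)<\eta_0<\eta(\phi,q_+).
\end{equation}
By \eqref{eq:w}, $\tilde w_j'q_\pm\geq(\delta_T-2\omega)R_j$ on $\cU$. With probability tending to one we have $2\omega<d_T$, and then $Q_\pm\in\cQ(\phi)$ for all $\phi\in\cU$. In that case $\bar\pi(\cU)\geq\pi_{\phi|Y}(\cU)$.

Once $\bar\pi(\cU)>1-\alpha$, some $\phi\in\cU$ has $\CIS(\phi)\subset\widehat C^*_\alpha$. Since $\widehat C^*_\alpha$ is an interval, \eqref{eq:straddle} shows that it contains $\eta_0$. This proves the first claim.

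Next, $\|v(\phi,q_\pm)-v_0\|=O(\omega)$ uniformly on $\cU$. Apply Lemma~\ref{lem:perturb} with $(v,\tilde v)=(v_0,v(\phi,q))$, and again with both vectors negated. Uniformly over $\phi\in\cU$ and $q\in\{q_-,q_+\}$,
\[
 p^-(\phi,q)\geq(1-o_p(1))\,p^-(\phi_0,q_0),\qquad
 p^+(\phi,q)\geq(1-o_p(1))\,p^+(\phi_0,q_0).
\]
Fix $\tau'\in(\tau,1/2)$. By Proposition~\ref{prop:pivot}, with probability at least $1-2\tau'-o(1)$, both $Q_-$ and $Q_+$ survive trimming at every $\phi\in\cU$. Then $l_\tau<\eta_0<u_\tau$ on $\cU$. As $\bar\pi(\cU)\to1$, this gives $\eta_0\in[\hat l,\hat u]$ with probability at least $1-2\tau'-o(1)$. Combine this with the first claim and let $\tau'\downarrow\tau$. \qed

\bigskip
\noindent\textbf{Proof of Proposition~\ref{prop:shorter}.}
The maps $\cA$, $\cQ$ and $u$ do not depend on $T$.

(i) There is a random neighborhood of $\phi_0$ on which $|u(\phi)-u(\phi_0)|\leq\epsilon$, and hence $\cQ(\phi)\neq\emptyset$. With probability tending to one it contains $\Phi_\beta$, which gives the first bound. Its $\bar\pi$-mass tends to one. So, with probability tending to one, it contains some $\phi$ with $\CIS(\phi)\subset\widehat C^*_\alpha$, which gives the second bound.

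(ii) Let $\tau_0=(1-\alpha)/4$. For large $T$ both regions use a trimming level of at least $\tau_0$. We claim that, almost surely on $\Omega$, there are $\gamma>0$ and a neighborhood of $\phi_0$ on which $\sup\CIS_{\tau_0}(\phi)\leq u(\phi_0)-\gamma$. This suffices, because the neighborhood contains $\Phi_\beta$ with probability tending to one and its $\bar\pi$-mass tends to one.

If the claim fails, there are $\phi_i\to\phi_0$ and $q_i\in\cA(\phi_i)$ with $p^+(\phi_i,q_i)>\tau_0$ and $\liminf_i\eta(\phi_i,q_i)\geq u(\phi_0)$. Along a subsequence $q_i\to\bar q$. On $\Omega$, the limit $\bar q$ maximizes $c(\phi_0)'q$ over the unit vectors of the closed convex cone $\{m:w_j'm\geq0\text{ for all }j\}$. This cone almost surely contains $q_0$ in its interior.

The vector $\bar v=v(\phi_0,\bar q)$ is nonzero. Otherwise $c(\phi_0)'\bar q=\pm\|c(\phi_0)\|$. The event $\Omega$ excludes the positive sign and also $c(\phi_0)=0$, while the negative sign would force the cone to be a single ray.

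For $q$ in the cone and small $b>0$, the unit vector $(\bar q+bq)/\|\bar q+bq\|$ is also in the cone. Differentiating its inner product with $c(\phi_0)$ at $b=0$ gives $\bar v'q\leq0$. Hence $\mu_{\phi_0}\{q:\bar v'q\geq0\}=0$. The indicators of $\cA(\phi_i)$ and of $\{q:v(\phi_i,q_i)'q\geq0\}$ converge $\sigma$-almost everywhere to those of $\cA(\phi_0)$ and $\{q:\bar v'q\geq0\}$. By dominated convergence $p^+(\phi_i,q_i)\to0$, a contradiction. \qed

\bigskip
\noindent\textbf{Proof of Theorem~\ref{thm:static}.}
We use the following Jacobian (Muirhead 1982, Theorem~2.1.14). Let $V$ be $N\times n$ of rank $n$, and write $V=HR$, where $H$ has orthonormal columns and $R$ is upper triangular with positive diagonal. Then
\begin{equation}\label{eq:jacobian}
 dV\propto\det(V'V)^{(N-n-1)/2}\,d(V'V)\,dH,
\end{equation}
where $dH$ is the invariant measure. Write $\Theta=\Sigma_{tr}Q$ and stack the observations as $Y=XB_0'+E\Theta_0'$. Put $N=T-k$.

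\emph{Step 1: the sampling law.} Let $W$ be the column space of the residuals from regressing $E$ on $X$. It has dimension $n$ almost surely. It is also the column space of the residuals of $Y$, so it is observed. Choose an orthonormal basis $U$ of $W$ as a measurable function of $W$, and write
\[
 E=XD+UG,
\]
where $D$ is $k\times n$ and $G$ is $n\times n$.

In orthonormal coordinates on the complement of $X$, the residual matrix is an $N\times n$ standard normal matrix $HR$, independent of $D$. By \eqref{eq:jacobian}, $H$ is uniform and independent of $R$. The law of $H$ is invariant under right multiplication by $\mathcal O(n)$, which preserves $W$. So, given $W$, the matrix $G$ is the product of a Haar matrix and the independent matrix $R$. Applying \eqref{eq:jacobian} to the square matrix $G$ shows that, given $W$ and $\xi\in\cE$, the density of $(D,G)$ is proportional to
\begin{equation}\label{eq:density}
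 |\det G|^{N-n}\exp\Big(-\tfrac12\|XD\|_F^2-\tfrac12\|G\|_F^2\Big)\,1\{(XD+UG)e_1\in\cE\}.
\end{equation}
The normalizing constant is positive almost surely on the event $\xi\in\cE$.

\emph{Step 2: the posterior.} Let $\hat B$ be the least-squares estimate. Then $Y=X\hat B'+UJ$, where $J=G\Theta_0'$ is observed. The shocks implied by a parameter value $(B,\Theta)$ are $X\tilde D+U\tilde G$, where
\[
 \tilde D=(\hat B-B)'(\Theta')^{-1},\qquad\tilde G=J(\Theta')^{-1}.
\]
By \eqref{eq:jacobian} applied to $\Theta'$, the prior is proportional to $|\det\Theta|^{-n}\,dB\,d\Theta$. We have $dB=|\det\Theta|^k\,d\tilde D$. Also $|\det\Theta|^{-n}d\Theta=|\det\tilde G|^{-n}d\tilde G$, because this measure is invariant under inversion, transposition and multiplication by a fixed invertible matrix. The likelihood is proportional to
\[
 |\det\Theta|^{-T}\exp\big(-\tfrac12\|X\tilde D+U\tilde G\|_F^2\big),
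\]
and $|\det\Theta|=|\det J|/|\det\tilde G|$. Hence the posterior density of $(\tilde D,\tilde G)$ is also \eqref{eq:density}. In other words, the posterior law of $\tilde G$ equals the sampling law of $G$ given $W$ and $\xi\in\cE$.

Below, write $G=(g_1,G_2)$, where $g_1$ is the first column. The event $\xi\in\cE$ depends only on $(W,D,g_1)$. Given these variables, the density of $G_2$ is proportional to
\begin{equation}\label{eq:G2}
 |\det(g_1,G_2)|^{N-n}\exp\big(-\tfrac12\|G_2\|_F^2\big).
\end{equation}

\emph{Step 3: impact responses.} Let $b=\Theta_0'a$, so that $b\neq0$ and $b_1=\eta_0=0$. Since $\Theta'=\tilde G^{-1}J$,
\[
 \eta=e_1'\Theta'a=\tilde h'Gb,\qquad\text{where }\tilde h=(\tilde G')^{-1}e_1 .
\]
Put $h=(G')^{-1}e_1$, $q^*=h/\|h\|$ and $v^*=Gb/\|Gb\|$. Let $\mu$ be the law of $q^*$ given $W$ and $\xi\in\cE$. It is absolutely continuous because $G$ has a density. By Step~2,
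\begin{equation}\label{eq:identity}
 \Pi(\eta\leq0)=\mu\{\tilde q:v^{*\prime}\tilde q\leq0\}.
\end{equation}

The vector $q^*$ is the unit normal to the hyperplane spanned by the columns of $G_2$, signed so that $g_1'q^*>0$. Since $|\det(g_1,G_2)|=|g_1'q^*|\det(G_2'G_2)^{1/2}$, the density \eqref{eq:G2} is a product of two factors. One depends on $G_2$ only through this hyperplane. The other is invariant under $G_2\mapsto OG_2$ for every $O\in\mathcal O(n)$. The first factor does not affect the conditional law given the hyperplane. So, given $(W,D,g_1,q^*)$, the law of $G_2$ is invariant under all orthogonal maps that fix $q^*$.

Because $b_1=0$, the vector $Gb$ is a fixed nonzero combination of the columns of $G_2$. Hence $v^*$ is conditionally uniform on the unit vectors orthogonal to $q^*$. Theorem~\ref{thm:sphere}, applied to \eqref{eq:identity} given $W$ and $\xi\in\cE$, yields the first bound.

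\emph{Step 4: structural coefficients.} Now let $b=\Theta_0^{-1}a$, so that again $b\neq0$ and $b_1=\eta_0=0$. Since $\Theta^{-1}=\tilde G'(J')^{-1}$,
\[
 \eta=e_1'\Theta^{-1}a=(\tilde Ge_1)'(G')^{-1}b .
\]
Let $q^*$ and $v^*$ be the directions of $g_1$ and $(G')^{-1}b$. They are orthogonal, and \eqref{eq:identity} holds with $\mu$ the conditional law of this $q^*$. If $O\in\mathcal O(n)$ fixes $g_1$, the map $G_2\mapsto OG_2$ preserves \eqref{eq:G2} and sends $v^*$ to $Ov^*$. So $v^*$ is conditionally uniform, and Theorem~\ref{thm:sphere} applies as before.

In both cases the bound for $\Pi(\eta\geq0)$ follows on replacing $a$ by $-a$. \qed

\bigskip
\noindent\textbf{Proof of Theorem~\ref{thm:dynamic}.}
Suppose that $\eta_0\geq0$; the other case follows on replacing $c$ by $-c$. Put $\tilde v(\phi)=c(\phi)-\eta_0q_0$. If $q\in\Sph$ and $\tilde v(\phi)'q\leq0$, then
\[
 \eta(\phi,q)\leq\eta_0\,q_0'q\leq\eta_0 .
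\]
Apply Lemma~\ref{lem:perturb} with $v=v_0$ and $\tilde v=\tilde v(\phi)$. Let $L_1=\max\{4,\ 4L/\|v_0\|,\ 1/\rho_0\}$. By \eqref{eq:lipschitz} and $\delta_T\leq1$, we have $(1-\kappa)_+\geq(1-L_1\rho(\phi)/\delta_T)_+$ for every $\phi$. Integrating \eqref{eq:upper} and \eqref{eq:lower} over $\phi$ gives
\[
 \Pi(\eta\leq\eta_0)\ \geq\ p^-(\phi_0,q_0)\,
 \frac{\int(1-L_1\rho/\delta_T)_+^n\,d\pi_{\phi|Y}}{\int(1+\rho/\delta_T)^n\,d\pi_{\phi|Y}} .
\]
Assumptions~\ref{ass:concentration} and \ref{ass:margin}(i) imply that $\int(\rho/\delta_T)^n\,d\pi_{\phi|Y}\to0$ in probability, so the fraction tends to one in probability. For $\tau'\in(\tau,1/2)$, Proposition~\ref{prop:pivot} then gives
\[
 P\big(\Pi(\eta\leq\eta_0)\leq\tau\big)\leq P\big(p^-(\phi_0,q_0)\leq\tau'\big)+o(1)\leq\tau'+o(1).
\]
Let $\tau'\downarrow\tau$. \qed

\section{Primitive conditions}
\label{app:primitive}

In this appendix the VAR is stable and $x_t$ contains the lags and possibly a constant. Let $\hat\phi=(\hat B,\hat\Sigma)$ be the maximum likelihood estimate. We use the following standard facts about this Gaussian model:
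\begin{itemize}
\item $\hat\phi-\phi_0=O_p(T^{-1/2})$ and $\log f(Y|\hat\phi)-\log f(Y|\phi_0)=O_p(1)$;
\item $X'X/T$ converges in probability to a positive definite matrix;
\item $\sup_t\mathbb E\|x_t\|<\infty$ and $\max_{t\leq T}(\|\varepsilon_t\|+\|x_t\|)=O_p(\sqrt{\log T})$.
\end{itemize}

\noindent\textbf{Posterior concentration.} Under the prior $(\det\Sigma)^{-(n+1)/2}$ the posterior is normal-inverse-Wishart. By Bartlett's decomposition, $\Sigma_{tr}^{-1}=T^{-1/2}\Lambda\hat\Sigma_{tr}^{-1}$. Here $\Lambda$ is lower triangular, with standard normal entries below the diagonal and $\chi$ variables with $T-O(1)$ degrees of freedom on it. All moments of $\Lambda-\sqrt T I_n$ are therefore bounded in $T$. Given $\Sigma$, the rows of $\Sigma_{tr}^{-1}(B-\hat B)$ are independent $N(0,(X'X)^{-1})$. With the facts above, every posterior moment of $\sqrt T\rho$ is $O_p(1)$. Truncating to stable values of $B$ divides the posterior by a probability that tends to one, so the conclusion is unchanged.

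\bigskip
\noindent\textbf{Shock-sign restrictions.} Suppose that signs are reported at $K_T$ given dates. Let $r_t=\|x_t\|+\|(\varepsilon_{2t},\ldots,\varepsilon_{nt})\|$, which is independent of $\varepsilon_{1t}$. If $\delta_T\leq d\leq1/2$, then $|\varepsilon_{1t}|\leq2d\,r_t$ at one of these dates. The standard normal density is below $1/2$, so
\[
 P(\delta_T\leq d)\leq2K_T\,d\,\sup_t\mathbb E\,r_t .
\]
Hence Assumption~\ref{ass:margin}(i) holds if $K_T=o(\sqrt T)$.

\bigskip
\noindent\textbf{Shock-rank restriction.} Suppose that the date of the largest $\varepsilon_{1t}$ is reported. Then $\delta_T$ is at least the gap between the two largest values divided by $2\max_t(\|\varepsilon_t\|+\|x_t\|)$. For independent standard normal variables, this gap multiplied by $\sqrt{2\log T}$ converges in law to a standard exponential variable (see Leadbetter, Lindgren and Rootz\'en 1983, Chapters~1--2). So $1/\delta_T=O_p(\log T)$ and Assumption~\ref{ass:margin}(i) holds. When signs and the rank are both reported, the margin is the smaller of the two margins.

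\bigskip
\noindent\textbf{Shrinkage of $\Phi_\beta$.} Let $\beta=1/T$, and let $\pi^*$ have a density bounded away from zero near $\phi_0$. On the ball of radius $1/T$ about $\phi_0$, the gradient of $\log f(Y|\phi)$ is $O_p(T)$. Integrating over this ball gives $\log\bar f(Y)\geq\log f(Y|\phi_0)-O_p(\log T)$. Uniformly over $\phi\in\Phi_\beta$, the quantity
\begin{align*}
 2\log\frac{f(Y|\hat\phi)}{f(Y|\phi)}
 ={}&T\big[\mathrm{tr}(\Sigma^{-1}\hat\Sigma)-\log\det(\Sigma^{-1}\hat\Sigma)-n\big]\\
 &+\mathrm{tr}\big[\Sigma^{-1}(B-\hat B)X'X(B-\hat B)'\big]
\end{align*}
is therefore $O_p(\log T)$. Both terms are nonnegative. The first forces the eigenvalues of $\Sigma^{-1}\hat\Sigma$ to one, and the second then forces $B-\hat B$ to zero. Hence $\sup_{\phi\in\Phi_\beta}\rho(\phi)\to0$ in probability.

\section*{References}
\begingroup
\small
\setlength{\parindent}{-1.5em}
\setlength{\leftskip}{1.5em}
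\setlength{\parskip}{3pt}

\hspace*{-1.5em}Alon, N. and E. Gy\H{o}ri (1986): ``The Number of Small Semispaces of a Finite Set of Points in the Plane,'' \emph{Journal of Combinatorial Theory, Series A}, 41, 154--157.

Antol\'in-D\'iaz, J. and J. F. Rubio-Ram\'irez (2018): ``Narrative Sign Restrictions for SVARs,'' \emph{American Economic Review}, 108, 2802--2829.

Baumeister, C. and J. D. Hamilton (2015): ``Sign Restrictions, Structural Vector Autoregressions, and Useful Prior Information,'' \emph{Econometrica}, 83, 1963--1999.

Berger, R. L. and D. D. Boos (1994): ``P Values Maximized Over a Confidence Set for the Nuisance Parameter,'' \emph{Journal of the American Statistical Association}, 89, 1012--1016.

Fieller, E. C. (1954): ``Some Problems in Interval Estimation,'' \emph{Journal of the Royal Statistical Society, Series B}, 16, 175--185.

Gafarov, B., M. Meier and J. L. Montiel Olea (2025): ``Projection Inference for Set-Identified SVARs,'' arXiv:2504.14106.

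Giacomini, R. and T. Kitagawa (2021): ``Robust Bayesian Inference for Set-Identified Models,'' \emph{Econometrica}, 89, 1519--1556.

Giacomini, R., T. Kitagawa and M. Read (2021): ``Identification and Inference Under Narrative Restrictions,'' arXiv:2102.06456.

Giacomini, R., T. Kitagawa and M. Read (2022): ``Narrative Restrictions and Proxies,'' \emph{Journal of Business and Economic Statistics}, 40, 1415--1425.

Giacomini, R., T. Kitagawa and M. Read (2023): ``Identification and Inference under Narrative Restrictions,'' Reserve Bank of Australia Research Discussion Paper 2023-07.

Hora, R. B. and R. J. Buehler (1966): ``Fiducial Theory and Invariant Estimation,'' \emph{Annals of Mathematical Statistics}, 37, 643--656.

Leadbetter, M. R., G. Lindgren and H. Rootz\'en (1983): \emph{Extremes and Related Properties of Random Sequences and Processes}, Springer.

Ludvigson, S. C., S. Ma and S. Ng (2021): ``Uncertainty and Business Cycles: Exogenous Impulse or Endogenous Response?'' \emph{American Economic Journal: Macroeconomics}, 13(4), 369--410.

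Moon, H. R. and F. Schorfheide (2012): ``Bayesian and Frequentist Inference in Partially Identified Models,'' \emph{Econometrica}, 80, 755--782.

Muirhead, R. J. (1982): \emph{Aspects of Multivariate Statistical Theory}, Wiley.

Peck, G. W. (1985): ``On `$k$-Sets' in the Plane,'' \emph{Discrete Mathematics}, 56, 73--74.

Plagborg-M{\o}ller, M. (2022): ``Discussion of `Narrative Restrictions and Proxies' by Raffaella Giacomini, Toru Kitagawa, and Matthew Read,'' \emph{Journal of Business and Economic Statistics}, 40, 1434--1437.

Robbins, H. (1970): ``Statistical Methods Related to the Law of the Iterated Logarithm,'' \emph{Annals of Mathematical Statistics}, 41, 1397--1409.

Stein, C. (1965): ``Approximation of Improper Prior Measures by Prior Probability Measures,'' in \emph{Bernoulli, Bayes, Laplace Anniversary Volume}, ed. by J. Neyman and L. Le Cam, Springer, 217--240.

Streltsova, E. and U. Wagner (2025): ``Levels in Arrangements: Linear Relations, the $g$-Matrix, and Applications to Crossing Numbers,'' \emph{Symposium on Computational Geometry}, LIPIcs 332, Article 75.

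\endgroup

\end{document}
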